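\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\CC}{\mathfrak{U}}
\newcommand{\AEC}{\mathfrak{U}_{\mathrm{AEC}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{Categoricity of locally o-minimal covers\\
by continuation along a generic path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zilber attached to a cover of a family of smooth complex varieties a
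class of structures that are locally definable in an o-minimal theory.
His main theorem says that, for curves, this class extends to an
uncountably categorical abstract elementary class. We give a short
proof which uses neither o-minimal complex analysis nor the
categoricity theorem for quasiminimal classes, and which works in
every dimension. The isomorphisms come from moving a whole
transcendence basis along one definable path.
\end{abstract}

\section{Introduction}

\bpk\label{data}
Fix a countable field $\kk\subseteq\C$ and a countable directed set
$I$ with least element $0$. Suppose given smooth $\kk$-varieties
$\X_i$ ($i\in I$) of positive dimension, finite \'etale
$\kk$-morphisms $\pr_{j,i}:\X_j\to\X_i$ for $j\ge i$, a connected
complex manifold $\U(\C)$, and holomorphic covering maps
$$f_i:\U(\C)\to\X_i(\C),\qquad \pr_{j,i}\circ f_j=f_i .$$
Countability of $I$ is no restriction, as $\X_0(\C)$ has only
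countably many connected finite covers.
\epk

\bpk
Assume that these data are locally definable in an o-minimal expansion
of the reals. Each model $\RR$ of its theory then gives a cover
$\U(\RR)$. Zilber \cite{Z} keeps only the relations on $\U(\RR)$ that
come from algebraic subvarieties, and obtains a class $\CC$. He states
two theorems. First, $\CC$ is categorical in $\aleph_1$
\cite[4.13]{Z}. Second, when the $\X_i$ are curves, an extension
$\AEC$ of $\CC$ is an abstract elementary class (AEC), is categorical
in all uncountable cardinals, and is axiomatised by an
$L_{\omega_1,\omega}(Q)$-sentence \cite[5.6]{Z}. His argument, surveyed
in \cite[\S8]{BV}, develops irreducible components, projections and
types from the analytic geometry of Peterzil and Starchenko, and then
applies the main theorem of \cite{BHHKK}.

Theorems \ref{cat} and \ref{main} below give the two results, in all
uncountable cardinals and with no restriction on the dimension.
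\epk

\bpk
The idea is to join two transcendence bases by a single path, so
generic that the basis stays algebraically independent at every
moment. Continuing algebraic functions along the path gives a field
isomorphism, and lifting paths shows that it respects $\U$. This is
Proposition \ref{transport}. It yields the categoricity of $\CC$ at
once, with no types and no induction on cardinals. What remains is
closure under unions of chains, which Section \ref{unions} deduces from
the same proposition.

Several ingredients are borrowed. Path lifting was used in the model
theory of complex covers by Gavrilovich \cite{Gav}. Avoiding bad
parameters on a complex line by a generic real arc is familiar from
homotopy continuation \cite{SW}. The commutator and the shift of basis
in Lemma \ref{face} are those of \cite[Proposition 6.2]{BHHKK}, and the
induction on finite subsets in \ref{glue} is the usual one for
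excellent classes \cite{Kir}. We write these steps out in full. Since
\ref{transport} supplies the automorphisms they need, the splitting and
isolation theory of \cite{BHHKK} drops out.
\epk

\bpk\label{caveat}
One point in the statement needs care. The class $\AEC$ includes
some countable structures whose fields have finite transcendence degree
over $\kk$. If Zilber's field $\kk$ has infinite transcendence degree
over $\Q$, as it does in all his examples, they need no special
treatment, and \ref{main} is his theorem as stated.

For arbitrary $\kk$, Theorem \ref{main} holds with these structures
omitted, and \ref{small} puts them back. It does so in the original
language if the quantifier-free homogeneity asserted in \cite[4.8]{Z}
holds, and otherwise after naming automorphism orbits. That assertion
is false in general (Example \ref{example}). Thus neither \cite{Z} nor
this paper decides whether the small structures can be kept in the
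original language when homogeneity fails and $\kk$ has finite
transcendence degree.
\epk

\section{Preliminaries}

\bpk
Let $\R_{\mathrm{An}}$ be an o-minimal expansion of the real field in a
countable language. The letter $\RR$ denotes a model of its theory,
$\RR_0$ is the prime model, and $\K(\RR)=\RR+\ii\RR$. Naming constants
if necessary, we assume $\kk\subseteq\K(\RR_0)$. In \cite{Z} the field
$\kk$ also contains all definable points, so that there
$\kk=\K(\RR_0)$ is algebraically closed. Any two models have a common
elementary extension.

We use four basic facts of o-minimality \cite{vdD}: definable families
of non-empty sets have definable choice functions; a definable function
of one variable is continuous off a finite set; intervals are definably
connected; and sets definable in $\R_{\mathrm{An}}$ have finitely many
connected components.
\epk

\bpk\label{adm} {\bf Admissible covers.}
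We make the assumptions of \cite[2.2]{Z}, in the following form. Here
definability is without parameters.
\begin{itemize}
\item[(i)] $\U(\C)$ is the union of an increasing sequence of definable
open sets $D_n$.
\item[(ii)] Each $f_i|D_n$ is definable, and $f_0(D_n)=\X_0(\C)$ for
some $n$.
\item[(iii)] The fibres of $f_i$ are the orbits of a group
$\Gamma_i\le\Gamma_0$ of definable deck transformations. That is, each
$\gamma\in\Gamma_i$ maps each $D_n$ definably into some $D_{n'}$.
\item[(iv)] $\bigcap_i\Gamma_i=\{1\}$.
\end{itemize}
Put $\U(\RR)=\bigcup_nD_n(\RR)$. The maps $f_i$ and the action of
$\Gamma_0$ are defined on $\U(\RR)$. By transfer from $\R$, the map
$f_0$ is a surjective local homeomorphism and the action is free.
\epk

\bpk\label{fibres} {\bf Lemma.} {\em The fibres of $f_i$ on $\U(\RR)$
are the $\Gamma_i$-orbits. They are countable and do not grow in
elementary extensions. A point $u\in\U(\RR)$ is determined by the
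family $(f_i(u))_{i\in I}$.}

{\bf Proof.} The set $\{(u,v)\in D_n(\C)^2:f_i(u)=f_i(v)\}$ has
finitely many connected components, and each lies in the graph of one
element of $\Gamma_i$. So finitely many graphs cover it, a fact which
transfers to $\RR$. This proves the first two sentences. If
$f_i(u)=f_i(v)$ for all $i$, then the unique $\gamma\in\Gamma_0$ with
$v=\gamma u$ lies in every $\Gamma_i$, so $\gamma=1$. $\Box$
\epk

\bpk {\bf Definition.}
The countable language $\LL$ has a predicate for $f_i\inv(Z)$ whenever
$Z\subseteq\X_i^m$ is Zariski closed over $\kk$. Write $\CC(\RR)$ for
$\U(\RR)$ as an $\LL$-structure. The class $\CC$ consists of the
$\CC(\RR)$ with $\mathrm{cdim}\,\RR$ infinite, where $\mathrm{cdim}$
is the dimension for definable closure.

Zilber also names intersections of these predicates. This changes
neither substructures nor isomorphisms.
\epk

\bpk\label{marked} {\bf Marked fields.}
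Fix a subfield $\kk_0\subseteq\kk$ over which all the $\X_i$ and
$\pr_{j,i}$ are defined. The choice $\kk_0=\kk$ will do everywhere
except in \ref{main}(b).

A {\bf marked field} is an algebraically closed field
$L\supseteq\kk_0$ with a subset of $\varprojlim\X_i(L)$, its
{\bf marking}. An isomorphism of marked fields is a field isomorphism
over $\kk_0$ that carries one marking onto the other. An algebraically
closed subfield $L'\supseteq\kk_0$ inherits the marked points lying in
$\varprojlim\X_i(L')$. Since the $\pr_{i,0}$ are finite, these are the
marked points over $\X_0(L')$. An {\bf embedding} is an isomorphism
onto such a subfield.

By \ref{fibres} we may regard $\U(\RR)$ as a marking of $\K(\RR)$. The
inherited marking of $L\subseteq\K(\RR)$ is
$$\U_L=\{u\in\U(\RR): f_0(u)\in\X_0(L)\}.$$
It has cardinality $|L|$ and is unchanged when $\RR$ is replaced by an
elementary extension. A marked field is {\bf standard} if it embeds in
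some $\K(\RR)$.
\epk

\section{Continuation along a path}

\bpk
A {\bf path} is a continuous map on $[0,1]\subseteq\RR$, definable with
parameters. A path in $\U(\RR)$ is a path in some $D_n(\RR)$.

Two paths in $\X_i(\K(\RR))$ with the same initial point and the same
projection to $\X_0$ are equal. Indeed, the set on which they agree is
definable and closed, and it is open because $\pr_{i,0}$ is locally
injective.
\epk

\bpk\label{lift} {\bf Lemma.} {\em
{\rm (a)} Every path in $\X_0(\K(\RR))$ lifts to a path in $\U(\RR)$,
starting at any given point over its initial point.

{\rm (b)} A path of monic separable polynomials of degree $d\ge1$ over
$\K(\RR)$ has a path of roots.}

{\bf Proof.} Let $p$ be $f_0$ in case (a). In case (b) let $p$ send a
tuple of distinct elements $y_1,\dots,y_d$ to $\prod_l(Y-y_l)$. In both
cases $p$ is a local homeomorphism, a definable open set maps onto its
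target, and its fibres are the orbits of a group, namely $\Gamma_0$ or
the symmetric group.

By definable choice the path has a definable lift, which is continuous
off a finite set. Near each exceptional parameter, a local inverse of
$p$ gives a continuous lift. So $[0,1]$ is divided into finitely many
closed intervals, each carrying a continuous definable lift. Translate
these in turn by group elements, so that the first starts at the given
point and each later one starts where its predecessor ends. $\Box$
\epk

\bpk\label{transport} {\bf Proposition.} {\em Let
$L,L'\subseteq\K(\RR)$ be algebraically closed, and let $E$ be a field
with $\kk_0\subseteq E\subseteq L\cap L'$. Any bijection $b\mapsto b'$
between transcendence bases $B$ of $L/E$ and $B'$ of $L'/E$ extends to
an isomorphism of marked fields $\sigma:L\to L'$ over $E$.}

{\bf Proof.} Choose $\RR^*\succ\RR$ and
$\varepsilon\in\RR^*\setminus\RR$. For $s\in[0,1]\subseteq\RR^*$ and
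$b\in B$ put
$$\lambda(s)=s+\ii\varepsilon s(1-s),\qquad
\tilde b(s)=b+\lambda(s)(b'-b).$$

{\em The basis stays independent.} If $0<s<1$ then
$\lambda(s)\notin\K(\RR)$, since otherwise $s$ and
$\varepsilon s(1-s)$, and hence $\varepsilon$, would lie in $\RR$. So
$\lambda(s)$ is transcendental over $\K(\RR)$. Let $P$ be a non-zero
polynomial over $E$ and let $b_1,\dots,b_m\in B$ be distinct. The
polynomial
$$P\bigl(b_1+T(b_1'-b_1),\dots,b_m+T(b_m'-b_m)\bigr)\in\K(\RR)[T]$$
is non-zero at $T=0$ and at $T=1$. It is therefore non-zero at
$\lambda(s)$ for every $s\in[0,1]$. Thus
$P(\tilde b_1,\dots,\tilde b_m)$ is a unit in the ring $\mathcal C$ of
paths in $\K(\RR^*)$, and the paths $\tilde b$ generate a subfield
$E(\tilde B)$ of $\mathcal C$.

{\em The fields.} By Zorn's lemma, take a maximal subfield $\FF$ of
$\mathcal C$ algebraic over $E(\tilde B)$. Let $P\in\FF[Y]$ be monic
and irreducible. Its discriminant is a non-zero element of $\FF$, so it
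vanishes nowhere. By \ref{lift}(b), $P$ has a root $y\in\mathcal C$.
Then $\FF[y]\cong\FF[Y]/(P)$ is a field, and $y\in\FF$ by maximality.
Hence $\FF$ is an algebraic closure of $E(\tilde B)$. Evaluation at $0$
and at $1$ therefore gives isomorphisms $\ev_0:\FF\to L$ and
$\ev_1:\FF\to L'$. Put $\sigma=\ev_1\circ\ev_0\inv$.

{\em The markings.} Let $u\in\U_L$ and put
$x_i=\ev_0\inv(f_i(u))\in\X_i(\FF)$. Read in an affine chart over
$\kk_0$, the point $x_i$ is a path in $\X_i(\K(\RR^*))$ from $f_i(u)$
to $\sigma(f_i(u))$, and it lies over $x_0$. By \ref{lift}(a), lift
$x_0$ to a path $\tilde u$ in $\U(\RR^*)$ starting at $u$. The paths
$f_i\circ\tilde u$ and $x_i$ have the same projection and the same
initial point, so they are equal. Consequently
$$f_i(\tilde u(1))=\sigma(f_i(u))\quad\mbox{for all }i\in I,$$
which says that $\sigma(u)=\tilde u(1)\in\U_{L'}$. Running the paths
backwards gives $\sigma\inv(\U_{L'})\subseteq\U_L$. $\Box$
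\epk

\bpk\label{cat} {\bf Theorem.} {\em Let $L\subseteq\K(\RR_1)$ and
$L'\subseteq\K(\RR_2)$ be algebraically closed extensions of $\kk$ of
equal transcendence degree. Then $\U_L\cong\U_{L'}$ as
$\LL$-structures. In particular $\CC(\RR_1)\cong\CC(\RR_2)$ whenever
$\mathrm{cdim}\,\RR_1=\mathrm{cdim}\,\RR_2\ge\aleph_0$, and $\CC$ is
categorical in every uncountable cardinal.}

{\bf Proof.} Pass to a common elementary extension and apply
\ref{transport} with $E=\kk$. If $\mathrm{cdim}\,\RR$ is infinite, then
$$\mathrm{cdim}\,\RR\le\mathrm{trdeg}(\K(\RR)/\kk)\le|\RR|
=\mathrm{cdim}\,\RR,$$
and $|\U(\RR)|=|\RR|$. This gives the other assertions. $\Box$
\epk

\section{Unions of standard fields}\label{unions}

\bpk\label{shift}
For a subset $C$ of a marked field, let $\gen C$ be the algebraic
closure of $\kk_0(C)$ with its inherited marking. In this section the
marked points count as elements, along with those of the field.

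Let $M$ be standard, with transcendence basis $B$ over $\kk_0$. Suppose
that an injection $\iota:B\to B$ fixes $C\subseteq B$ pointwise. By
\ref{transport} with $E=\gen C$, it extends to an isomorphism
$M\to\gen{\iota B}$ that is the identity on $\gen C$. This isomorphism
maps $\gen{C'}$ onto $\gen{\iota C'}$ for every $C'\subseteq B$.
\epk

\bpk\label{face} {\bf Lemma.} {\em Let $M$ be standard, with a countably
infinite transcendence basis $B$ over $\kk_0$. Let $b\in B$, let
$J\subseteq B\setminus\{b\}$ be finite, and put
$M'=\gen{B\setminus\{b\}}$. Let $G$ be the group of automorphisms of
$M$ that fix pointwise $B$ and each $\gen{B\setminus\{j\}}$, $j\in J$.

If an automorphism $\sigma$ of $M'$ fixes pointwise $B\setminus\{b\}$
and each $\gen{B\setminus\{b,j\}}$, $j\in J$, then it extends to an
element of $G$.}

{\bf Proof.} Note that an automorphism fixing $C$ pointwise maps
$\gen C$ onto itself.

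\medskip
Claim 1. {\em On any finite $d\subseteq M'$, $\sigma$ agrees with an
element of $G$.}

Take a finite $C$ with $J\subseteq C\subseteq B\setminus\{b\}$ and
$d\subseteq\gen C$. By \ref{shift} there is an isomorphism
$\pi:M\to M'$ which maps $B$ onto $B\setminus\{b\}$ and is the identity
on $\gen C$. It maps $\gen{B\setminus\{j\}}$ onto
$\gen{B\setminus\{b,j\}}$ for $j\in J$. So $\pi\inv\sigma\pi$ lies in
$G$, and it agrees with $\sigma$ on $\gen C$.

\medskip
Claim 2. {\em For each finite $a\subseteq M$ there is a finite
$c\subseteq M'$ such that every $g\in G$ fixing $c$ pointwise agrees on
$a$ with an element of $G$ that is the identity on $M'$.}

Take a finite $C$ with $J\cup\{b\}\subseteq C\subseteq B$ and
$a\subseteq\gen C$, and pick $e\in B\setminus C$. By \ref{shift} there
is an automorphism $p$ of $M$ which swaps $b$ and $e$ and is the
identity on $\gen{B\setminus\{b,e\}}$. It normalises $G$, and
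$c:=p(a)$ lies in $M'$.

If $g\in G$ fixes $c$ pointwise, then $h=gp\inv g\inv p\in G$ agrees
with $g$ on $a$. Also $h$ is the identity on $\gen{B\setminus\{b,e\}}$,
since $p$ is and $g$ preserves this set. By \ref{shift}, take an
isomorphism $q:M\to\gen{B\setminus\{e\}}$ which maps $B$ onto
$B\setminus\{e\}$ and is the identity on $\gen C$. Then $q\inv hq$ lies
in $G$ and agrees with $g$ on $a$. It is the identity on $M'$ because
$q(M')=\gen{B\setminus\{b,e\}}$.

\medskip
Call a finite partial map $\theta$ of $M$ {\em good} if, for every
finite $d\subseteq M'$, some element of $G$ extends $\theta$ and agrees
with $\sigma$ on $d$. The empty map is good by Claim 1.

Let $\theta$ be good and let $a$ be a finite set containing its domain.
Take $c$ from Claim 2, and $g\in G$ extending $\theta$ and agreeing
with $\sigma$ on $c$. We check that $g|a$ is good. Given $d$, Claim 1
provides $g_1\in G$ agreeing with $\sigma$ on $c\cup d$. Then
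$g_1\inv g$ fixes $c$ pointwise, so it agrees on $a$ with some
$h\in G$ that is the identity on $M'$. The element $g_1h$ extends $g|a$
and agrees with $\sigma$ on $d$, as required.

Since $\theta\inv$ is good for $\sigma\inv$, we can enlarge the range
of $\theta$ in the same way. As $M$ is countable, some chain of good
maps has as its union a bijection of $M$. This bijection extends
$\sigma$. It agrees with an element of $G$ on every finite set, so it
belongs to $G$. $\Box$
\epk

\bpk\label{glue} {\bf Proposition.} {\em Let $N$ be a marked field, and
let $E\subseteq N$ be an algebraically closed subfield of transcendence
degree $\aleph_0$ over $\kk_0$. Suppose that $\gen{E\cup F}$ is
standard for every finite subset $F$ of the field $N$. Then any
embedding of $E$ in $\K(\RR)$ extends to an embedding of $N$ in
$\K(\RR')$, for some $\RR'\succcurlyeq\RR$.}

{\bf Proof.} Let $\varphi_\emptyset$ be the given embedding. Choose
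transcendence bases $B_0$ of $E/\kk_0$ and $B_1$ of $N/E$. For $\RR'$
large enough, $\varphi_\emptyset|B_0$ extends to an injection
$\beta:B_0\cup B_1\to\K(\RR')$ with image algebraically independent
over $\kk_0$. For finite $F\subseteq B_1$ put
$$N_F=\gen{B_0\cup F},\qquad M_F=\gen{\beta(B_0\cup F)}.$$
By induction on $|F|$ we construct isomorphisms $\varphi_F:N_F\to M_F$
that agree with $\beta$ on $B_0\cup F$ and extend $\varphi_{F'}$ for
all $F'\subset F$. Their union is the required embedding.

Let $F=\{b_1,\dots,b_n\}$ and $F_l=F\setminus\{b_l\}$. Since $N_F$ is
standard, \ref{transport} gives an isomorphism $\psi:N_F\to M_F$
agreeing with $\beta$. Suppose that $\psi$ already extends
$\varphi_{F_j}$ for all $j<l$. Then $\sigma=\varphi_{F_l}\psi\inv$ is
an automorphism of $M_{F_l}$ fixing $\beta(B_0\cup F_l)$ pointwise. For
$j<l$ it is the identity on $M_{F_j\cap F_l}$, because $\psi$ and
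$\varphi_{F_l}$ both extend $\varphi_{F_j\cap F_l}$. By \ref{face},
$\sigma$ extends to an automorphism $g$ of $M_F$ that fixes pointwise
$\beta(B_0\cup F)$ and each $M_{F_j}$, $j<l$. Now $g\psi$ extends
$\varphi_{F_j}$ for all $j\le l$. After $n$ such corrections we obtain
$\varphi_F$. $\Box$
\epk

\section{The abstract elementary class}

\bpk {\bf Definition.}
Let $\kk\subseteq L\subseteq\K(\RR)$ with $L$ algebraically closed. The
{\bf closure} of $W\subseteq\U_L$ is $\U_{L'}$, where $L'$ is the
algebraic closure of $\kk(f_0(W))$. This is the operator of
\cite[5.1]{Z}. Write $V\prec V'$ if $V$ is a closed substructure of
$V'$.

Zilber's class $\AEC$ is generated, under isomorphisms and unions of
$\prec$-chains, by the closed substructures of one $\CC(\RR)$ of
cardinality $\aleph_1$.

Let $\KK$ be the class of isomorphic copies of the $\LL$-structures
$\U_L$ for which $L$ has infinite transcendence degree over $\kk_0$.
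\epk

\bpk\label{dict} {\bf Lemma.} {\em Every embedding of $\LL$-structures
$\alpha:\U_L\to\U_{L'}$ is induced by a unique field embedding
$\sigma:L\to L'$ over $\kk$. The following are equivalent: the image of
$\alpha$ is closed; it is a union of fibres of $f_0$; $\sigma$ is an
embedding of marked fields.}

{\bf Proof.} Take a non-constant regular function $g$ on an affine open
subset of $\X_0$, both defined over $\kk$. It takes all but finitely
many values in $L$. So every element of $L$ has the form
$$h(u,v)=g(f_0(u))+g(f_0(v)),\qquad u,v\in\U_L .$$
Consider a polynomial equation over $\kk$ between values of $h$ and
affine coordinates of points $f_i(u)$. For large $j$ it is a
constructible condition over $\kk$ on $f_j$-images, so it is a
quantifier-free $\LL$-formula and is preserved by $\alpha$. Hence
$\sigma(h(u,v))=h(\alpha u,\alpha v)$ defines a field embedding over
$\kk$ with $f_i(\alpha u)=\sigma(f_i(u))$, and it is the only one.

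The image of $\alpha$ lies in $\U_{\sigma L}$ and maps onto
$\X_0(\sigma L)$. So each of the three conditions says that the image
equals $\U_{\sigma L}$. $\Box$
\epk

\bpk\label{main} {\bf Theorem.} {\em Let $\U$ have any positive
dimension.

{\rm (a)} $(\KK,\prec)$ is an abstract elementary class containing
$\CC$. It is categorical in every uncountable cardinal, and it is the
class of models of an $L_{\omega_1,\omega}(Q)$-sentence.

{\rm (b)} If $\kk$ is algebraically closed and of infinite
transcendence degree over $\Q$, then $\KK=\AEC$ for a suitable
$\kk_0$.}

{\bf Proof.} (a) The inclusion $\CC\subseteq\KK$ and categoricity
follow from \ref{cat} and its proof. By \ref{dict}, for
$V\subseteq V'$ in $\KK$ the relation $V\prec V'$ just says that $V$ is
a union of fibres of $f_0$. Transitivity, coherence and smoothness are
then immediate. Closures of infinite sets have the same cardinality as
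those sets, so the L\"owenheim--Skolem number is $\aleph_0$.

It remains, for the AEC axioms, to show that the union of a
$\prec$-directed family in $\KK$ belongs to $\KK$. By \ref{dict} the
family comes from a directed system of standard marked fields over
$\kk$. Let $N$ be its limit. In one of these fields choose a countable
algebraically closed $E\supseteq\kk$ of infinite transcendence degree
over $\kk_0$. Each $\gen{E\cup F}$, with $F$ finite, lies in a member
of the system and so is standard. By \ref{glue}, $N$ embeds over $\kk$
in some $\K(\RR)$. Thus the union is in $\KK$.

For the axiomatisation we use two classical facts about countable
languages \cite{Kei}. A countable structure has a Scott sentence in
$L_{\omega_1,\omega}$, whose countable models are exactly its
isomorphic copies. For a countable fragment of $L_{\omega_1,\omega}$,
every countable subset of a structure lies in a countable elementary
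substructure, and unions of elementary chains are elementary.

By \ref{cat}, $\KK$ has countably many countable members up to
isomorphism. Let $\Phi$ be the disjunction of their Scott sentences.
With $Q$ meaning ``for uncountably many'', put
$$\Sigma:=\ \Phi\ \wedge\ \forall u\,\neg Qv\ \bigl(f_0(u)=f_0(v)\bigr).$$
Below, ``elementary'' refers to a countable fragment containing $\Phi$.

If $V\in\KK$, its fibres are countable. Taking elementary hulls and
closures alternately, we find a countable elementary substructure of
$V$ that lies in $\KK$. It satisfies $\Phi$, so $V\models\Sigma$.
Conversely, if $V\models\Sigma$, then $V$ is the directed union of its
countable elementary substructures that are unions of fibres. These
satisfy $\Phi$, so they lie in $\KK$, and inclusions between them are
closed. Hence $V\in\KK$.

(b) The variety $\X_0$ is defined over an algebraically closed
$\kk_0\subseteq\kk$ of finite transcendence degree. For a connected
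normal variety in characteristic $0$, extension of the algebraically
closed base field gives an equivalence between the categories of finite
\'etale covers \cite{Lan}. So the whole system $(\X_i,\pr_{j,i})$
descends to $\kk_0$.

Every $L\supseteq\kk$ now has infinite transcendence degree over
$\kk_0$. Thus $\KK$ contains the generators of $\AEC$, and
$\AEC\subseteq\KK$ by (a). Conversely, a member of $\KK$ of cardinality
at most $\aleph_1$ is isomorphic to a generator, by \ref{cat}. A larger
member is the union of a $\prec$-chain of smaller ones, so it lies in
$\AEC$ by induction. $\Box$
\epk

\bpk {\bf Remark.}
The hypothesis of (b) holds for $\kk=\K(\RR_0)$ whenever
$\R_{\mathrm{An}}$ includes the exponential function, as in all the
examples of \cite{Z}. Indeed $\RR_0$ then contains $e^a$ for all real
algebraic $a$, and the Lindemann--Weierstrass theorem applies. It can
always be arranged by naming countably many constants.
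\epk

\section{The finite-dimensional structures}

This section concerns only the point raised in \ref{caveat}. Take
$\kk_0=\kk$. The {\em dimension} of $\U_L$ now means
$\mathrm{trdeg}(L/\kk)$, and $\KK$ has a unique countable member $M$ up
to isomorphism.

\bpk\label{small}
Given a finite tuple $a$ in $V\in\KK$, choose a copy of $M$ that is
closed in $V$ and contains $a$. The {\bf label} of $a$ is the
corresponding $\mathrm{Aut}(M)$-orbit. By \ref{transport} any two such
copies are isomorphic over $a$. So labels are well defined and are
preserved by closed embeddings in $\KK$. Add a predicate for each of
the countably many labels; substructures inherit these predicates.

\medskip
{\bf Proposition.} {\em In the expanded language, $\AEC$ consists of
$\KK$ and the copies of the finite-dimensional closed substructures of
$M$, and it has all the properties in \ref{main}(a). The same holds in
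$\LL$ if tuples of $M$ with equal quantifier-free types are conjugate
under $\mathrm{Aut}(M)$.}

{\bf Proof.} The only new kind of union is $V=\bigcup_nV_n$ for a
strictly increasing $\prec$-chain of finite-dimensional structures. We
show that $V\cong M$, by back-and-forth with finite label-preserving
maps $a\mapsto a'$.

Whenever $a$ lies in $V_n$, there is a closed embedding
$\alpha:V_n\to M$ with $\alpha(a)=a'$, since $V_n$ has some closed
embedding in $M$ and labels are orbits. Taking $n$ large, we can add
any element of $V$ to the domain. To add $c'\in M$ to the range, take
$\dim V_n$ at least the dimension of the closure of $a'c'$. By
\ref{transport}, some automorphism of $M$ fixes $a'$ and moves
$\alpha(V_n)$ to a set containing $c'$. Compose $\alpha$ with it.

So the class described is closed under unions of chains, and hence
under directed unions. The rest of the proof of \ref{main}, including
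the comparison with $\AEC$, is unchanged. For the last assertion, read
``quantifier-free type'' for ``label''. $\Box$
\epk

\bpk\label{example} {\bf Example.}
Labels can be finer than quantifier-free types, contrary to
\cite[4.8]{Z}. Take $\kk$ algebraically closed, $\U=\C$,
$\X_n=\mathbb G_m$ and $f_n(z)=\exp(z/2^n)$, with horizontal strips as
the sets $D_n$. This cover is admissible.

Choose $w$ and $v$ with $x=e^w$ transcendental over $\kk$ and
$e^v=1-x$. By Kummer theory, an automorphism over $\kk(x)$ can fix
$e^{v/2^n}$ and multiply $e^{w/2^n}$ by any $2^n$-th root of unity.
Since $3$ is odd, $(3w,v)$ and $(3w+2\pi\ii,v)$ have the same
quantifier-free type. But only the first pair satisfies
$$\exists z\ (3z=u_1\ \wedge\ e^z+e^{u_2}=1),$$
and the relation after the quantifier is an intersection of
$\LL$-predicates. So the pairs are not conjugate. Theorem \ref{main}(b)
nevertheless applies to this cover, with $\kk=\K(\RR_0)$.
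\epk

\end{document}
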